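\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\eop}{\hfill$\Box$\medskip}
\newcommand{\la}{\lambda}\newcommand{\de}{\delta}
\newcommand{\eps}{\varepsilon}\newcommand{\vt}{\vartheta}
\newcommand{\wt}{\widetilde}\newcommand{\wh}{\widehat}
\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\Ai}{Ai}\DeclareMathOperator{\Bi}{Bi}

\title{Birth and death processes with polynomial rates:\\
strong asymptotics of the Nevanlinna matrix\\ and of the N-extremal measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

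\begin{abstract}
\noindent We study birth and death rates
\[\la_n=n^p+a\,n^{p-1}+\cdots,\qquad \mu_n=n^p+b\,n^{p-1}+\cdots\]
in the whole range where the Hamburger moment problem is indeterminate. We prove
asymptotic formulas for the four elements of the Nevanlinna matrix. They are uniform
in the complex plane, their constants are explicit, and their remainder is of the best
possible order. For every N-extremal measure we deduce the mass points, up to a vanishing
fraction of their spacing, and the masses, up to a factor $1+o(1)$.
\end{abstract}

\section{Introduction}

For birth and death processes with polynomial rates, the Nevanlinna matrix has been
computed only in special cases, notably for quartic \cite{BV} and cubic \cite{GLRV} rates.
Gilewicz, Leopold, Ruffing and Valent \cite{GLRV} obtained the order, the type and the
Phragm\'en--Lindel\"of indicator of two cubic families. They asked how the N-extremal
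mass points depend on the parameter of these families.

For monic rates of degree $p$ leading to an indeterminate Stieltjes problem, Valent
\cite{Va} conjectured the order $1/p$, the type
\[\tau=p\int_0^1\frac{du}{(1-u^p)^{2/p}}\]
and the indicator $\tau\cos((\phi-\pi)/p)$. The order was established by Romanov
\cite{Ro}. Berg and Szwarc \cite{BS} expressed the type through multiple zeta values, and
Bochkov \cite{Bo} evaluated it. Pruckner \cite{Pr} found the order for classes of Jacobi
matrices with power asymptotics. These theorems concern the leading term of the
\emph{logarithm} of the matrix elements.

Here we find the asymptotics of the matrix elements themselves. Put
\begin{equation}\label{param}
\de=\frac{a+b}{2p},\qquad \nu=\frac{a-b-1}{p-2}.
\end{equation}
The Nevanlinna matrix exists exactly when $-1<\nu<1$; Valent's conjecture concerns
$0<\nu<1$. Our main result, Proposition \ref{main}, covers the whole range. For
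$\la_n=\prod_{j=1}^p(n+a_j)$ and $\mu_n=\prod_{j=1}^p(n+b_j)$ it gives, for example,
\[D(z)=-\frac{(p-2)^{1/2-\nu}\,\Gamma(1-\nu)\prod_j\Gamma(1+b_j)}{(2\pi)^{(p+1)/2}}\,
(-z)^{\frac{1+\nu}2-\de}\,e^{\tau(-z)^{1/p}}\left(1+O(|z|^{-1/p})\right)\]
outside any sector around the positive axis. One more term makes the formula uniform in the
plane. The mass points $x_0<x_1<\cdots$ of the N-extremal measures then satisfy
\[x_n^{1/p}=\frac{\pi}{\tau\sin(\pi/p)}\left(n+\de\pm\frac{|\nu|}2\right)+o(1),\]
with the upper sign for one measure and the lower sign for all the others. In fact the
rates need not be polynomials, and $p$ may be any real number larger than $2$.

We follow the recurrence from $n=0$ to $n=\infty$ for large positive $z$, and reach the rest
of the plane by the Phragm\'en--Lindel\"of principle. The local tools are not new. Airy
approximation at a turning point goes back to Langer (see \cite{Ol}) and was developed for
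recurrences in \cite{WW,Ge,FK}, among others. Bessel approximation for recurrences is
studied in \cite{CL}. Dai, Ismail and Wang \cite{DIW} used the method of \cite{WW} to get
Plancherel--Rotach formulas for particular cubic and quartic rates. An Airy analysis of a
different limit circle question appears in \cite{FBL}. We need to connect all the regimes,
for general rates and without losing the constants, so we prove the required estimates
directly.

The article is organized as follows. Section 2 introduces the rates and the Nevanlinna
matrix, and Section 3 collects the special functions involved. Sections 4 and 5 treat the
polynomials up to the turning point and beyond it. In Section 6 we obtain the Nevanlinna
matrix and show that the remainder cannot be improved. Section 7 deals with the N-extremal
measures and returns to the cubic processes of \cite{GLRV}.

\section{The rates and their orthogonal polynomials}

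Let $\la_n>0$ for $n\ge0$, $\mu_n>0$ for $n\ge1$, and $\mu_0=0$. Set
\[\pi_n=\frac{\la_0\cdots\la_{n-1}}{\mu_1\cdots\mu_n},\qquad l_n=\frac1{\la_n\pi_n},\qquad
L_n=\sum_{k<n}l_k,\qquad c_n=\sqrt{\la_n\mu_{n+1}} .\]
We write the birth and death recurrence as the system
\begin{equation}\label{sys}
\Phi_{n+1}=\Phi_n-z\pi_nQ_n,\qquad Q_{n+1}=Q_n+l_n\Phi_{n+1},\qquad n\ge0 .
\end{equation}
Let $(Q_n,\Phi_n)$ be the solution starting from $(1,0)$, and $(\wh Q_n,\wh\Phi_n)$ the one
starting from $(0,1)$. The polynomials $F_n$ of \cite{GLRV} are $\pi_nQ_n$. The orthonormal
polynomials and those of the second kind are
\[P_n=(-1)^n\sqrt{\pi_n}\,Q_n,\qquad \wh P_n=(-1)^{n-1}\sqrt{\pi_n}\,\wh Q_n ,\]
and both sequences solve
\begin{equation}\label{rec}
c_nP_{n+1}+c_{n-1}P_{n-1}=(z-\la_n-\mu_n)P_n,\qquad n\ge1 .
\end{equation}
Since $Q_n(0)=1$ and $\wh Q_n(0)=L_n$, the Hamburger problem is indeterminate if and only if
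\begin{equation}\label{indet}
\sum\pi_n(1+L_n^2)<\infty ,
\end{equation}
see \cite{Ak}. By \eqref{sys} the increment of $Q_n-L_n\Phi_n$ is $z\pi_nL_nQ_n$. The usual
series for the Nevanlinna matrix therefore telescope to
\begin{equation}\label{ABCD}
\begin{aligned}
A&=\lim\,(\wh Q_n-L_n\wh\Phi_n),\qquad & C&=\lim\wh\Phi_n,\\
B&=-\lim\,(Q_n-L_n\Phi_n),& D&=-\lim\Phi_n .
\end{aligned}
\end{equation}

Our hypothesis on the rates is that, for some real $p>2$, $a$, $b$ and $0\le\eta\le1$,
\begin{equation}\label{H}
\la_n=n^p\Big(1+\frac an+O(\eps_n)\Big),\qquad \mu_n=n^p\Big(1+\frac bn+O(\eps_n)\Big).
\end{equation}
If $\eta>0$, then $\eps_n=(n+1)^{-1-\eta}$. If $\eta=0$, then $\eps_n$ stands for a summable
sequence that is $o(1/n)$, not necessarily the same at each occurrence. In that case
\emph{every $O(t^{-\eta})$, $t\to\infty$, is to be read as $o(1)$}. In both cases we may
assume $\eps_n\ge(n+1)^{-2}$, and we have
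\begin{equation}\label{eps}
n\eps_n=O(n^{-\eta}),\qquad \sum_{k\ge n}\eps_k=O(n^{-\eta}),\qquad
\sum_{k\le n}\Big(\frac{k+1}n\Big)^p\eps_k=O(n^{-\eta}).
\end{equation}
Besides \eqref{param} we use
\[q=\frac p2-1,\qquad \beta=a-b=1+2q\nu,\qquad \alpha=p-\beta=1+2q(1-\nu).\]
By \eqref{H} there are positive constants $\Lambda$ and $M$ such that
\begin{equation}\label{LM}
\la_0\cdots\la_{n-1}=\Lambda\, n!^p n^{a-p}\,(1+O(n^{-\eta})),\qquad
\mu_1\cdots\mu_n=M\, n!^p n^{b}\,(1+O(n^{-\eta})).
\end{equation}
With $m=\Lambda/M$ it follows that
\begin{equation}\label{pil}
\pi_n=m\,n^{-\alpha}(1+O(n^{-\eta})),\qquad l_n=m^{-1}n^{-\beta}(1+O(n^{-\eta})).
\end{equation}
Hence \eqref{indet} is equivalent to $|\nu|<1$. \emph{From now on we assume \eqref{H} and
$|\nu|<1$.}

This includes all indeterminate problems with polynomial rates, up to multiplying the rates
by a constant, which only rescales $z$. Indeed, if the two leading terms differ, then $\pi_n$
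or $1/(\mu_n^2\pi_n)\le\pi_nL_n^2$ grows at least geometrically. If they agree and $p\le2$,
then \eqref{pil} contradicts \eqref{indet}. For $\la_n=\prod(n+a_j)$ and $\mu_n=\prod(n+b_j)$
$(n\ge1)$ we have
\[\eta=1,\quad a=\sum a_j,\quad b=\sum b_j,\quad
\frac1\Lambda=\prod\Gamma(a_j),\quad \frac1M=\prod\Gamma(1+b_j).\]

As in \cite{GLRV}, it is convenient to modify $A$ and $B$. Let $\gamma_E$ be Euler's constant
and put
\[\ell(s)=\frac{s^{1-\beta}}{m(1-\beta)}\quad(\nu\ne0),\qquad
\ell(s)=\frac1m\Big(\log s+\frac{\log(p-2)-\gamma_E}q\Big)\quad(\nu=0).\]
Let $L=\lim(L_n-\ell(n))$ if $\beta+\eta>1$, and $L=0$ otherwise. Summing \eqref{pil} gives
\begin{equation}\label{Ln}
L_n=L+\ell(n)+O(n^{1-\beta-\eta}),
\end{equation}
with an extra factor $\log n$ in the remainder when $\beta+\eta=1$. We define
\[\wt A=A+LC,\qquad \wt B=B+LD .\]
For $\nu>0$ we have $L=\sum l_k$, and this is the modified matrix of \cite{GLRV}.

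\section{Background material}

We have $\tau=\Gamma(1/p)\Gamma(1-2/p)/\Gamma(1-1/p)$. Put
\[\tau_c=\tau\cos\frac\pi p,\qquad \tau_s=\tau\sin\frac\pi p,\qquad
G^2=(2\pi)^p\Lambda M,\qquad t_*=4^{-1/p}.\]
Define $\chi(t)\ge0$ and $\vt(t)\in(0,\pi]$ by
\[2\cosh\frac\chi2=t^{-p/2}\quad(0<t\le t_*),\qquad 2\sin\frac\vt2=t^{-p/2}\quad(t\ge t_*).\]
Integration by parts, two Eulerian integrals and the reflection formula give
\begin{equation}\label{taus}
\begin{aligned}
\int_0^{t_*}\chi\,dt&=\int_0^\infty\Big(2\cosh\frac\chi2\Big)^{-2/p}d\chi
=\frac{\Gamma(1/p)^2}{2\Gamma(2/p)}=\tau_c,\\
\pi t_*+\int_{t_*}^\infty\vt\,dt&=\int_0^\pi\Big(2\sin\frac\vt2\Big)^{-2/p}d\vt
=\frac{\pi\,\Gamma(1-2/p)}{\Gamma(1-1/p)^2}=\tau_s .
\end{aligned}
\end{equation}

The Nevanlinna matrix will be compared with two functions on the Riemann surface of $\log w$:
\begin{equation}\label{models}
\begin{aligned}
\cD(w)&=\frac{\Gamma(1-\nu)\,(p-2)^{1/2-\nu}}{(2\pi)^{(p+1)/2}M}\;
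w^{\frac{1+\nu}2-\de}\,e^{\tau w^{1/p}},\\
\cB(w)&=\frac{\Gamma(\nu)\,(p-2)^{\nu-1/2}}{(2\pi)^{(p+1)/2}\Lambda}\;
w^{\frac{1-\nu}2-\de}\,e^{\tau w^{1/p}} .
\end{aligned}
\end{equation}
When $\nu=0$, the factor $\Gamma(\nu)$ in $\cB$ is to be replaced by $-\log w$.

The following facts can be found in \cite{Ol}. The Wronskian of $\Ai$ and $\Bi$ is $1/\pi$.
For real $\xi$, with $\cM=(1+|\xi|)^{-1/4}$ and $\cE=\exp(-\frac23\max(-\xi,0)^{3/2})$,
\begin{equation}\label{airyb}
|\Ai(-\xi)|+\cM^2|\Ai'(-\xi)|=O(\cM\cE),\qquad |\Bi(-\xi)|+\cM^2|\Bi'(-\xi)|=O(\cM/\cE).
\end{equation}
As $\xi\to+\infty$,
\begin{equation}\label{airya}
\begin{aligned}
\Ai(\xi)&=\frac{e^{-\frac23\xi^{3/2}}}{2\sqrt\pi\,\xi^{1/4}}\big(1+O(\xi^{-3/2})\big),\\
(\Ai\mp i\Bi)(-\xi)&=\frac{e^{\pm i(\frac23\xi^{3/2}-\frac\pi4)}}{\sqrt\pi\,\xi^{1/4}}
\big(1+{\rm const}\cdot\xi^{-3/2}+O(\xi^{-3})\big),
\end{aligned}
\end{equation}
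and these expansions may be differentiated. The Hankel function $H_\mu=H^{(1)}_\mu$ satisfies
$H_{-\mu}=e^{i\pi\mu}H_\mu$ and
\begin{equation}\label{hankel}
\begin{aligned}
H_\mu(S)&=\sqrt{\frac2{\pi S}}\;e^{i(S-\frac{\pi\mu}2-\frac\pi4)}\big(1+O(1/S)\big)
&&(S\to\infty),\\
H_\mu(S)&\sim\frac{\Gamma(\mu)}{\pi i}\Big(\frac S2\Big)^{-\mu}&&(S\to0,\ \mu>0),\\
H_0(S)&=1+\frac{2i}\pi\Big(\log\frac S2+\gamma_E\Big)+o(1)&&(S\to0).
\end{aligned}
\end{equation}
For non-integer $\mu$ we have $H_\mu=(J_{-\mu}-e^{-i\pi\mu}J_\mu)/(i\sin\pi\mu)$.

\section{The polynomials up to the turning point}

In Sections 4 and 5 the variable $z=x$ is large and positive, and
\[\rho=x^{1/p},\qquad h=1/\rho,\qquad s_n=n+\de,\qquad t_n=hs_n,\qquad
\cN=G^{-1}x^{-\de}e^{\tau_c\rho}.\]
Implied constants do not depend on $x$ or $n$. The shift $\de$ is chosen so that \eqref{H} gives
\begin{equation}\label{coef}
c_n=(s_n+\tfrac12)^p(1+O(\eps_n)),\qquad \la_n+\mu_n=2s_n^p(1+O(\eps_n)).
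\end{equation}
The turning point of \eqref{rec} is at $t_n=t_*$. We first stop before it, at
$\bar t=10^{-1/p}$.

\begin{prop}\label{head}
For $t_n=\bar t+O(h)$ we have
\begin{equation}\label{headf}
P_n(x)=\frac{\cN}{\sqrt{2t_n^p\sinh\chi(t_n)}}\,
\exp\Big(-\rho\int_{t_n}^{t_*}\chi\,dt\Big)\,(1+O(h^\eta)).
\end{equation}
The same formula holds for $x\wh P_n(x)$.
\end{prop}

\pf The ratios $R_n=c_nP_{n+1}/(xP_n)$ satisfy $R_0=1+O(h^p)$ and
\[R_n=1-\frac{\la_n+\mu_n}x-\frac{(c_{n-1}/x)^2}{R_{n-1}} .\]
For $t_n\le\bar t+O(h)$ the right side, as a function of $R_{n-1}$, maps $[\frac12,\infty)$
into $[\frac12,1]$ with Lipschitz constant at most $\frac12$.

For $|t|<t_*$ put $E=\sqrt{1-4|t|^p}$ and $R,\bar R=\frac12(1-2|t|^p\pm E)$, so that
$R\bar R=|t|^{2p}$ and $R-\bar R=E$. Define
\[W(t)=E(t)^{-1/2}\exp\Big(\rho\int_0^t\log R\Big),\qquad R_n^*=W(t_n+h)/W(t_n).\]
In our range $R$ and $E$ are smooth functions of $|t|^p$, so their second derivatives are
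$O(|t|^{p-2})$. With $e_n=h^p(n+1)^p\eps_n$, Taylor's formula at $t_n$ gives
\[R_n^*=R+\frac h2\Big(R'-R\frac{E'}E\Big)+O(e_n),\qquad
\frac{|t_n-h/2|^{2p}}{R^*_{n-1}}=\bar R-\frac h2\Big(\bar R'-\bar R\frac{E'}E\Big)+O(e_n).\]
The terms of order $h$ cancel in the sum, which is $1-2|t_n|^p+O(e_n)$. By \eqref{coef},
$R_n^*$ therefore satisfies the recursion of $R_n$ up to $O(e_n)$, and
\[|R_n-R_n^*|\le\tfrac12|R_{n-1}-R^*_{n-1}|+O(e_n).\]
Summing and using \eqref{eps}, we get $\sum|R_n-R_n^*|=O(h^\eta)$. Since $W(t_0)=1+O(h^p)$,
\[P_n=\frac{x^nR_0\cdots R_{n-1}}{c_0\cdots c_{n-1}}
=\frac{x^n\,W(t_n)}{c_0\cdots c_{n-1}}\,(1+O(h^\eta)).\]
By \eqref{LM} and Stirling's formula,
$c_0\cdots c_{n-1}=G\,(s_n/e)^{ps_n}(1+O(n^{-\eta}))$. Moreover
\[x^{s_n}(e/s_n)^{ps_n}=\exp\Big(-\rho\int_0^{t_n}\log t^p\,dt\Big),\qquad
R=t^pe^{\chi},\qquad E=2t^p\sinh\chi .\]
With \eqref{taus} this proves \eqref{headf}. For $\wh P_n$ we have $\wh P_1=1/c_0$, and the
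same recursion starts at $n=1$ from the value $1+O(h^p)$. The only change is the loss of one
factor $x$. \eop

The rest of Sections 4 and 5 uses only the recurrence and \eqref{headf}. It therefore applies
to $-x(\wh Q_n,\wh\Phi_n)$ as well as to $(Q_n,\Phi_n)$. Put
\[u_n=\sqrt{\pi_n}\,Q_n=(-1)^nP_n,\qquad S(s)=\int_s^\infty\vt(hs')\,ds',\qquad
\Theta=\tau_s\rho-\pi\de+\frac\pi4 .\]

\begin{prop}\label{turn}
For $t_n=1+O(h)$ we have
\begin{equation}\label{turnf}
u_n=\frac{\sqrt2\,\cN}{\sqrt{t_n^p\sin\vt(t_n)}}\,\big[\cos(S(s_n)-\Theta)+O(h^\eta)\big].
\end{equation}
\end{prop}

\pf We work in a neighbourhood of $[\bar t,1]$. By \eqref{rec} and \eqref{coef}, the sequence
$y_n=t_n^{p/2}P_n$ satisfies
\begin{equation}\label{yrec}
y_{n+1}+y_{n-1}-V(t_n)y_n=O(h^{1+\eta})(|y_{n-1}|+|y_n|),\qquad V(t)=t^{-p}-2 .
\end{equation}
For $t>t_*$ we have $V=2\cos k$ with $k=\pi-\vt$. The function $k^2$ is analytic with a simple
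zero at $t_*$, and it continues to $-\chi^2$ for $t<t_*$. Hence
\[\tfrac23\,\zeta(t)^{3/2}=\int_{t_*}^tk,\qquad g=(\zeta/\sin^2k)^{1/4}\]
define real analytic functions on $(0,\infty)$, with $\zeta'>0$ and $g>0$. For $t<t_*$ we have
$\frac23(-\zeta)^{3/2}=\int_t^{t_*}\chi$.

\medskip\noindent\emph{Approximate solutions.} Let $w$ be any solution of $h^2w''(u)=-uw(u)$.
Then
\[w(u+hv)=U_0\,w(u)+U_1\,hw'(u),\]
where $U_0$ and $U_1$ solve $\partial_v^2U=-(u+hv)U$ with initial data $(1,0)$ and $(0,1)$ at
$v=0$. They are entire in $(u,v,h)$. Take $u=\zeta(t)$ and $v=(\zeta(t\pm h)-\zeta(t))/h$.
For $f(t)=g(t)w(\zeta(t))$ we get
\begin{equation}\label{resid}
f(t+h)+f(t-h)-V(t)f(t)=r_0(t,h)\,w(\zeta(t))+r_1(t,h)\,hw'(\zeta(t)),
\end{equation}
where $r_0$ and $r_1$ are analytic near $[\bar t,1]\times\{0\}$ and do not depend on $w$.

We claim that $r_0$ and $r_1$ are $O(h^2)$. Fix $t>t_*$ and choose
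$w(u)=(\Ai\mp i\Bi)(-h^{-2/3}u)$. By \eqref{airya}, near this point $f$ is a constant multiple of
\[(\sin k)^{-1/2}\exp\Big(\pm i\rho\int_{t_*}^tk\Big)\,\big(1+hf_\pm(t)+O(h^2)\big),\]
with $f_\pm$ smooth. For the upper sign this gives
\[\frac{f(t\pm h)}{f(t)}=e^{\pm ik}\Big(1+\frac{hk'}2\,(i\mp\cot k)\Big)+O(h^2),\]
and the sum of these two ratios is $2\cos k+O(h^2)$. The lower sign is the complex conjugate.
As $hw'/w\to\pm i\sqrt\zeta$ for the two choices, both $r_0$ and $r_1$ are $O(h^2)$ at $t$. So
their Taylor coefficients of $h^0$ and $h^1$ vanish for $t>t_*$. By analyticity they vanish
for all $t$, which proves the claim.

Let $f_A$ and $f_B$ be the functions $f$ formed with $w(u)=\Ai(-h^{-2/3}u)$ and
$w(u)=\Bi(-h^{-2/3}u)$. Since $U_1=\sin(\sqrt\zeta\,\zeta')/\sqrt\zeta+O(h)=g^{-2}+O(h)$,
\begin{equation}\label{caso}
f_A(t)f_B(t+h)-f_B(t)f_A(t+h)=-\pi^{-1}h^{1/3}(1+O(h)).
\end{equation}
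Let $\cM_n$ and $\cE_n$ be the weights of \eqref{airyb} at $\xi=h^{-2/3}\zeta(t_n)$. They
change by a bounded factor from $n$ to $n+1$, the sequence $\cE_n$ is nondecreasing, and
$h^{1/3}=O(\cM_n^2)$. Thus $f_A(t_n)=O(\cM_n\cE_n)$ and $f_B(t_n)=O(\cM_n/\cE_n)$. The residuals
\eqref{resid} obey the same bounds multiplied by $h^2$.

\medskip\noindent\emph{Variation of constants.} Define ${\sf a}_n$ and ${\sf b}_n$ by
$y_j={\sf a}_nf_A(t_j)+{\sf b}_nf_B(t_j)$ for $j=n-1,n$. From \eqref{yrec}, \eqref{caso} and
Cramer's rule,
\[|{\sf a}_{n+1}-{\sf a}_n|+\cE_n^{-2}|{\sf b}_{n+1}-{\sf b}_n|
=O\big(h^{2/3+\eta}\cM_n^2\big)\,\big(|{\sf a}_n|+\cE_n^{-2}|{\sf b}_n|\big).\]
Here $\cM_n^2=O\big(h^{1/3}(h^{2/3}+|t_n-t_*|)^{-1/2}\big)$, so the factors
$h^{2/3+\eta}\cM_n^2$ have sum $O(h^\eta)$.

At $t_n=\bar t+O(h)$, formulas \eqref{headf} and \eqref{airya} give
$y_n={\sf a}f_A(t_n)(1+O(h^\eta))$ with ${\sf a}=\sqrt{2\pi}\,h^{-1/6}\cN$. Since
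$\cM_n^2\asymp h^{1/3}$ there, Cramer's rule gives
\[{\sf a}_n={\sf a}\,(1+O(h^\eta)),\qquad \cE_n^{-2}{\sf b}_n=O(h^\eta{\sf a}).\]
As $\cE_n^{-2}$ does not increase, Gronwall's inequality propagates both estimates to
$t_n=1+O(h)$. There $\cE_n=1$, and \eqref{airya} yields
\[y_n=\sqrt2\,\cN(\sin k)^{-1/2}
\Big[\cos\Big(\rho\int_{t_*}^{t_n}k-\frac\pi4\Big)+O(h^\eta)\Big].\]
Finally $\rho\int_{t_*}^{t_n}k=\pi(n+\de)-\tau_s\rho+S(s_n)$ by \eqref{taus}. \eop

\section{The polynomials beyond the turning point}

The oscillations die out near the index
\[N=\lceil x^{1/(p-2)}\rceil ,\]
which is much larger than $\rho$. Around it the natural comparison for \eqref{sys} is the
differential system
\begin{equation}\label{cont}
\Phi_*'=-x\,m\,s^{-\alpha}Q_*,\qquad Q_*'=m^{-1}s^{-\beta}\Phi_* .
\end{equation}
Put
\[\Omega=\tau_s\rho-\pi\de-\frac{\pi\nu}2,\qquad \cZ_\mu={\rm Re}\,(e^{-i\Omega}H_\mu),\qquad
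\cC=\sqrt{\frac{\pi x}q}\;\cN,\qquad S_0(s)=\frac{\sqrt x}{q\,s^{q}} .\]
The recurrence relations of the cylinder functions show that \eqref{cont} is solved by
\begin{equation}\label{star}
Q_*(s)=\cC\,m^{-1/2}s^{-q\nu}\cZ_\nu(S_0),\qquad
\Phi_*(s)=-\cC\,(xm)^{1/2}s^{-q(1-\nu)}\cZ_{\nu-1}(S_0).
\end{equation}

\begin{prop}\label{osc}
We have $Q_N=Q_*(N)+O(h^\eta\,\cC x^{-\nu/2})$ and $\Phi_N=\Phi_*(N)+O(h^\eta\,\cC x^{\nu/2})$.
\end{prop}

\pf With $v_n=-\sqrt{l_n/x}\;\Phi_{n+1}$, the system \eqref{sys} becomes
\begin{equation}\label{uv}
\sqrt{\la_n}\,v_n-\sqrt{\mu_n}\,v_{n-1}=\sqrt x\,u_n,\qquad
\sqrt{\la_n}\,u_n-\sqrt{\mu_{n+1}}\,u_{n+1}=\sqrt x\,v_n .
\end{equation}
Let $t_n\ge1-O(h)$ and $n\le N$. Put
\[X_n=s_n^{p/4}u_n,\quad Y_n=(s_n+\tfrac12)^{p/4}v_n,\quad
\omega(s)=\frac{\sqrt x}{s^{p/2}}=2\sin\frac{\vt(hs)}2,\quad \gamma=\frac{2\beta-p}8 .\]
By \eqref{H}, $\sqrt{\la_n}$ and $\sqrt{\mu_n}$ equal $s_n^{p/2}(1\pm\beta/(4s_n)+O(\eps_n))$.
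Up to errors $O(\eps_n)$ in the coefficients, \eqref{uv} therefore reads
\[\begin{aligned}
(1+\gamma/s)Y_n-(1-\gamma/s)Y_{n-1}&=\omega(s)X_n&&(s=s_n),\\
(1+\gamma/s)X_n-(1-\gamma/s)X_{n+1}&=\omega(s)Y_n&&(s=s_n+\tfrac12).
\end{aligned}\]
Set $Z_n=(1-\gamma/s_n)Y_{n-1}+\frac12\omega(s_n)X_n$. In what follows $\omega$ and $\vt$ are
taken at $s=s_n+\frac12$, and
$\omega_\pm=\omega(s\pm\frac12)=\omega\,(1\mp p/(4s))+O(s^{-2})$. The matrix taking
$(X_n,Z_n)^T$ to $(X_{n+1},Z_{n+1})^T$ is
\[\begin{pmatrix}1&0\\ \omega_+/2&1\end{pmatrix}
\begin{pmatrix}1+2\gamma/s&-\omega\\0&1-2\gamma/s\end{pmatrix}
\begin{pmatrix}1&0\\ \omega_-/2&1\end{pmatrix}+O(\eps_n).\]
Its off-diagonal entries are $-\omega$ and $\omega-\omega^3/4$, and its diagonal entries are
$\cos\vt\pm(2\gamma-p\omega^2/8)/s$, all up to $O(\eps_n)$. We pass to the vector
\[\mathbf V_n=(\varkappa_n^{1/2}X_n,\ \varkappa_n^{-1/2}Z_n)^T,\qquad
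\varkappa_n=\cos\frac{\vt(t_n)}2,\]
and use the matrices
\[J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad
\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad \cR(\vt)=e^{\vt J}.\]
Since $\varkappa_{n+1}/\varkappa_n=1+\frac p{2s}\tan^2(\vt/2)+O(s^{-2})$, we find
$\mathbf V_{n+1}=T_n\mathbf V_n$ with
\begin{equation}\label{Tn}
T_n=\cR(\vt)+\frac{f_0(\vt)}s\,\sigma_3+O(\eps_n),\qquad
f_0(\vt)=2\gamma-\frac p4\tan^2\frac\vt2 .
\end{equation}

For any cylinder function, the vector $\mathbf U=\sqrt S\,(\cZ_\nu(S),\cZ_{\nu-1}(S))^T$, taken
at $S=S(s)$, satisfies
\begin{equation}\label{bess}
\frac{d\mathbf U}{ds}=\Big(\vt J+(\nu-\tfrac12)\,\frac\vt S\,\sigma_3\Big)\mathbf U .
\end{equation}
We have $S/s=\int_1^\infty2\arcsin(\frac12\omega u^{-p/2})\,du$. Hence $s\vt/S$ is a smooth
function of $\vt\in[0,\pi)$, equal to $q$ at $\vt=0$. First order perturbation of the rotation,
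with $\cR(u)\sigma_3=\sigma_3\cR(-u)$, gives the propagator of \eqref{bess} from $s_n$ to
$s_{n+1}$:
\[\wt T_n=\cR(\vt)+\frac{f_1(\vt)}s\,\sigma_3+O(s^{-2}),\qquad
f_1(\vt)=(\nu-\tfrac12)\,\frac{s\sin\vt}S .\]
The point is that $f_1(0)=q(\nu-\frac12)=2\gamma=f_0(0)$. So $f=(f_1-f_0)/(2\sin\vt)$ is smooth
on $[0,\pi)$, and in our range $\vt\le\pi/3+o(1)$. The matrices
$I_n=1+f(\vt(t_n))\,\sigma_1/s_n$ thus have increments $O(s^{-2})$. From
$\sigma_1\cR-\cR\sigma_1=2\sin\vt\,\sigma_3$ we obtain
\[I_{n+1}T_nI_n^{-1}=\wt T_n+O(\eps_n).\]
For $n\le N$ the variable $S$ stays bounded away from $0$. By \eqref{hankel}, the system
\eqref{bess} then has a fundamental matrix which is bounded together with its inverse.
Gronwall's inequality and \eqref{eps} show that $\mathbf V_n$ follows a solution of
\eqref{bess} up to $n=N$, with a relative error $O(h^\eta)$ in norm.

To identify this solution, use \eqref{turnf} at two consecutive indices, together with
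\eqref{Tn} and $t^p\sin\vt=t^{p/2}\cos(\vt/2)$. At $t_n=1+O(h)$ this gives
\[\mathbf V_n=\sqrt2\,x^{1/4}\cN\,\big[(\cos(S-\Theta),-\sin(S-\Theta))^T+O(h^\eta)\big].\]
There $S\asymp\rho$, and $\Theta=\Omega+\pi\nu/2+\pi/4$. So by \eqref{hankel} the cylinder
function is our $\cZ$, and
\[\mathbf V_N=\sqrt\pi\,x^{1/4}\cN\,
\big[\sqrt S\,(\cZ_\nu(S),\cZ_{\nu-1}(S))^T+O(h^\eta)\big],\qquad S=S(s_N).\]
At $n=N$ we have $\omega=O(1/N)$ and $S(s_N)=S_0(N)+O(1/N)\asymp1$. Returning to $Q_N$ and
$\Phi_N$ by \eqref{pil} gives the result. \eop

We can now let $n\to\infty$.

\begin{prop}\label{axis}
Let $(F,\cF)$ be one of the pairs
\begin{equation}\label{pairs}
(-D,\cD),\qquad(-zC,\cD),\qquad(-\wt B,\cB),\qquad(-z\wt A,\cB).
\end{equation}
Then $F$ has order at most $1/p$, and for $x\to+\infty$
\begin{equation}\label{axisf}
F(x)=\cF(xe^{-i\pi})+\cF(xe^{i\pi})+O\big(h^\eta\,|\cF(xe^{i\pi})|\big).
\end{equation}
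\end{prop}

\pf Put $d=N^{1-\beta}/m\asymp x^{-\nu}$ and
\[\xi_n=\frac{L_n-L_N}d,\qquad \xi(s)=\frac{\ell(s)-\ell(N)}d=\int_1^{s/N}u^{-\beta}du .\]
By \eqref{sys}, the vector $(Q_n-\xi_nd\Phi_n,\ d\Phi_n)^T$ is multiplied at step $n$ by
\begin{equation}\label{tail}
1+x\,d\,\pi_n\begin{pmatrix}\xi_n&\xi_n^2\\-1&-\xi_n\end{pmatrix}.
\end{equation}
By \eqref{cont}, the vector $(Q_*-\xi d\Phi_*,\ d\Phi_*)^T$ solves the analogous differential
system, with $ms^{-\alpha}$ and $\xi(s)$ in place of $\pi_n$ and $\xi_n$. Let
\[w_n=N^{-1}(n/N)^{-\alpha}(1+\xi(n)^2),\qquad n\ge N .\]
Because $|\nu|<1$, we have $\sum w_n=O(1)$ and $w_n=O(1/N)$. Also $xN^{2-p}\asymp1$, so both
one-step matrices are $1+O(w_n)$. Furthermore $\xi_n=\xi(n)(1+O(N^{-\eta}))$ by \eqref{pil},
and $\xi(s)-\xi(n)=O((1+\xi(n))/N)$ for $s\in[n,n+1]$. The two one-step matrices therefore
differ by $O(N^{-\eta}w_n)$, and their infinite products differ by $O(N^{-\eta})$.

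Combine this with Proposition \ref{osc}, \eqref{ABCD} and \eqref{Ln}. Note that
$N^{-\eta}\log N=O(h^\eta)$ when $\eta>0$, and that $\ell(N)=O(d)$ when $\nu\ne0$. We obtain
\begin{equation}\label{limits}
\begin{aligned}
-D(x)&=\Phi_*(\infty)+O(h^\eta\,\cC x^{\nu/2}),\\
-\wt B(x)&=\lim_{s\to\infty}\big(Q_*(s)-\ell(s)\Phi_*(s)\big)+O(h^\eta\,\cC x^{-\nu/2}),
\end{aligned}
\end{equation}
with an extra factor $\log x$ in the last remainder when $\nu=0$. These remainders have the
size required in \eqref{axisf}.

It remains to compute the two limits. We have $S_0/2=\sqrt x\,s^{-q}/(p-2)$ and
\[\frac{\cC\,m^{1/2}}\pi\,M=\frac{\cC\,m^{-1/2}}\pi\,\Lambda
=\frac{2\,x^{1/2-\de}e^{\tau_c\rho}}{(2\pi)^{(p+1)/2}\sqrt{p-2}} .\]
By \eqref{hankel}, $H_{\nu-1}(S)\sim i\pi^{-1}e^{-i\pi\nu}\Gamma(1-\nu)(S/2)^{\nu-1}$ as
$S\to0$. Hence
\[\Phi_*(\infty)=-\frac{\cC\,m^{1/2}}\pi\,\Gamma(1-\nu)(p-2)^{1-\nu}x^{\nu/2}\sin(\Omega+\pi\nu)
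=2\,{\rm Re}\,\cD(xe^{i\pi}).\]

Let $\nu\ne0$ and express $H_\nu$ through $J_{\pm\nu}$. The part of $Q_*$ containing $J_{-\nu}$
is a power series in $s^{-2q}$. The part containing $J_\nu$ is $s^{1-\beta}$ times such a
series. Since $\ell\,\Phi_*=sQ_*'/(1-\beta)$ and $1-\beta-2q=-2q(1+\nu)<0$, only the constant
term of the first part survives in $Q_*-\ell\Phi_*$. It equals
\[-\frac{\cC\,m^{-1/2}}\pi\,\Gamma(\nu)(p-2)^{\nu}x^{-\nu/2}\sin\Omega
=2\,{\rm Re}\,\cB(xe^{i\pi}).\]

Let $\nu=0$. Then $H_0(S_0)=\frac i\pi\big(\log x-i\pi-2qm\,\ell(s)\big)+o(1)$, and
$\Phi_*(s)-\Phi_*(\infty)$ decays like a power of $s$. The terms in $\ell(s)$ cancel, and the
limit is
\[\frac{\cC\,m^{-1/2}}\pi\,{\rm Re}\,\big[ie^{-i\Omega}(\log x-i\pi)\big]
=2\,{\rm Re}\,\cB(xe^{i\pi}).\]
This proves \eqref{axisf} for $-D$ and $-\wt B$. The solution $-x(\wh Q_n,\wh\Phi_n)$ gives it
for $-zC$ and $-z\wt A$.

Finally let $z$ be complex with $|z|=x$. By \eqref{uv}, with $z$ in place of $x$, step $n\ge1$
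multiplies $\max(|u_n|,|v_{n-1}|)$ by at most $(1+O(1/n))(1+O(\sqrt x\,n^{-p/2}))^2$. The
product of these factors over $n\le N$ is $\exp O(x^{1/p})$. The product of the matrices
\eqref{tail} over $n\ge N$ is bounded. So the order is at most $1/p$. \eop

\section{The Nevanlinna matrix in the complex plane}

The matrix elements are real on the real axis, so it is enough to describe them in the closed
upper half-plane. This is our main result.

\begin{prop}\label{main}
Assume \eqref{H} and $|\nu|<1$, and let $\cB$, $\cD$ be given by \eqref{models}. For
$z=re^{i\phi}$ put $w_\pm=re^{i(\phi\pm\pi)}$. As $r\to\infty$, uniformly for $0\le\phi\le\pi$,
\[\begin{aligned}
-\wt B(z)&=\cB(w_-)\big(1+O(r^{-\eta/p})\big)+\cB(w_+),\\
-D(z)&=\cD(w_-)\big(1+O(r^{-\eta/p})\big)+\cD(w_+).
\end{aligned}\]
The first formula also holds for $-z\wt A(z)$, and the second for $-zC(z)$.
\end{prop}

\pf Let $(F,\cF)$ be one of the pairs \eqref{pairs}. In the region $r\ge2$, $0\le\phi\le2\pi$,
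consider the analytic function
\[\Delta(z)=w_-^{\eta/p}\;\frac{F(z)-\cF(w_-)-\cF(w_+)-\cF(w_-e^{-2\pi i})}{\cF(w_-)} .\]
Up to bounded factors,
\begin{equation}\label{ratios}
\Big|\frac{\cF(w_+)}{\cF(w_-)}\Big|=e^{-2\tau_sr^{1/p}\sin\frac\phi p},\qquad
\Big|\frac{\cF(w_-e^{-2\pi i})}{\cF(w_-)}\Big|=e^{-2\tau_sr^{1/p}\sin\frac{2\pi-\phi}p}.
\end{equation}
Since $p>2$, the first ratio is exponentially small for $\phi=2\pi$, and the second is
exponentially small uniformly for $0\le\phi\le\pi$. By \eqref{axisf}, $\Delta$ is therefore
bounded on both edges $\phi=0$ and $\phi=2\pi$. It is also bounded on the arc $r=2$.

The order of $\Delta$ is at most $1/p<1/2$. The Phragm\'en--Lindel\"of theorem for an angle
$2\pi$ shows that $\Delta$ is bounded. If $\eta=0$, then $\Delta$ tends to $0$ along both edges,
hence uniformly, by Lindel\"of's theorem. For $0\le\phi\le\pi$ the term $\cF(w_-e^{-2\pi i})$
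can be absorbed in the remainder. \eop

In particular $D$ has order $1/p$, type $\tau$ and indicator $\tau\cos((\phi-\pi)/p)$. By
\cite{BP} these three quantities are common to $A$, $B$, $C$ and $D$. This contains the values
conjectured by Valent and the asymptotic results of \cite{GLRV}, and extends them to
$-1<\nu\le0$.

The next statement shows that the remainder cannot be improved, and that summability cannot be
dropped from the hypothesis.

\begin{prop}\label{sharp}
Let $D^\circ$ be the function $D$ for the rates $\la_n^\circ=(1+e_n)\la_n$,
$\mu^\circ_{n+1}=(1+e_n)\mu_{n+1}$.
\begin{enumerate}
\item If $\eta>0$ and $e_n=(n+1)^{-1-\eta}$, then for at least one of $D$ and $D^\circ$ the
relative remainder in Proposition \ref{main} is not $o(r^{-\eta/p})$ on the negative axis.
\item If $0\le e_n=o(1/n)$ and $\sum e_n=\infty$, then $D^\circ(-r)/D(-r)\to0$, although $p$,
$a$ and $b$ are unchanged.
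\end{enumerate}
\end{prop}

\pf The perturbation leaves $\pi_n$ unchanged and divides $l_n$ by $1+e_n$. Iterating
\eqref{sys} gives
\begin{equation}\label{comb}
-D(-r)=\sum_{j\ge0}\ \sum_{n_0\le k_1<n_1\le\cdots\le k_j<n_j}
r^{j+1}\,\pi_{n_0}l_{k_1}\pi_{n_1}\cdots l_{k_j}\pi_{n_j}.
\end{equation}
Normalize these positive terms to a probability, and let $\mathcal K=\{k_1,\dots,k_j\}$. Since
$\log|D(-r)|$ is convex in $\log r$, we have
$\mathbb E\,j\le\log|D(-er)/D(-r)|=O(r^{1/p})$. Choose an integer $n^*\asymp r^{1/p}$ with
$\mathbb E\,j\le n^*/2$.

In case 1 we have $M^\circ=M\prod(1+e_n)$, so
\[\frac{D^\circ(-r)/\cD^\circ(r)}{D(-r)/\cD(r)}=\mathbb E\prod_{n\notin\mathcal K}(1+e_n)
\ \ge\ 1+\mathbb E\sum_{n<n^*,\ n\notin\mathcal K}e_n\ \ge\ 1+\tfrac12(n^*)^{-\eta}.\]
This proves the first assertion.

In case 2, \eqref{comb} shows that $|D^\circ(-r)|$ increases if we keep only the first $k$ of
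the $e_n$. Applying Proposition \ref{main} to these truncated perturbations, we get
$\limsup D^\circ(-r)/D(-r)\le\prod_{n<k}(1+e_n)^{-1}$ for every $k$. \eop

For $\la_n=(n+1)^3$, $\mu_n=n^2(n+\frac32)$ and $e_n=(n+1)^{-2}$, the perturbed rates are again
cubic polynomials. So the remainder $O(r^{-1/p})$ is optimal for the class of polynomial rates
too.

\section{Asymptotics of the N-extremal measures}

We recall the following from \cite{Ak}. The N-extremal measures $\psi_t$, with
$t\in\mathbb R\cup\{\infty\}$, are carried by the zeros of $\wt B+tD$, or of $D$ when
$t=\infty$. These zeros are real and simple. The mass at a zero $x$ is $1/K(x)$, where
\[K(x)=\sum_{n\ge0}P_n(x)^2=\wt B'(x)D(x)-\wt B(x)D'(x).\]
Let $\psi_F$ denote $\psi_0$ if $\nu>0$, and $\psi_\infty$ if $\nu\le0$.

\begin{prop}\label{points}
The support of each N-extremal measure is a sequence $x_0<x_1<\cdots$. For $\psi_F$,
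\[x_n^{1/p}=\frac\pi{\tau_s}\Big(n+\de+\frac{|\nu|}2\Big)+O(n^{-\eta}).\]
For every other N-extremal measure,
\[x_n^{1/p}=\frac\pi{\tau_s}\Big(n+\de-\frac{|\nu|}2\Big)+O(n^{-\eta})+O(n^{-p|\nu|}),\]
where the last term is to be replaced by $O(1/\log n)$ if $\nu=0$.
\end{prop}

\pf Let $F$ be the entire function whose zeros carry the measure, and let
$\cF_\kappa(w)=w^\kappa e^{\tau w^{1/p}}$. By Proposition \ref{main} and \eqref{ratios},
\begin{equation}\label{Fk}
F(z)=k(r)\,\big[\cF_\kappa(w_-)\,(1+O(\epsilon(r)))+\cF_\kappa(w_+)\big],\qquad 0\le\phi\le\pi,
\end{equation}
with $k(r)$ real and nonzero. For $\psi_F$ we have $\kappa=\frac12-\de-\frac{|\nu|}2$ and
$\epsilon(r)=r^{-\eta/p}$. For the other measures $\kappa=\frac12-\de+\frac{|\nu|}2$, and
$\epsilon(r)$ contains the additional term $r^{-|\nu|}$, or $1/\log r$ if $\nu=0$. The factor
$k(r)$ is a constant, except in this last case, where it is a multiple of $\log r$.

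Take the radius $r_n=\rho_n^p$ with $\tau_s\rho_n+\pi\kappa=\pi(n+1)$. On the upper half of
this circle,
\[\frac{F(z)}{k(r_n)\,\cF_\kappa(w_-)}=1+\exp\big(2i\tau_s\rho_n(e^{i\phi/p}-1)\big)+o(1).\]
The exponential has modulus at most $\frac12$ outside a range $\phi=O(1/\rho_n)$. In that range
its argument is $O(1/\rho_n)$. So the left side has positive real part, and it equals $2+o(1)$
and $1+o(1)$ at the two ends. The argument of $F$ therefore increases along the half circle by
$\pi\kappa+\tau_s\rho_n+o(1)$. By symmetry, $F$ has exactly $n+1$ zeros in $|z|<r_n$ when $n$
is large.

There is thus exactly one zero with $r_{n-1}<|z|<r_n$. On the positive axis, \eqref{Fk} is a
nonvanishing factor times $\cos(\tau_sx^{1/p}+\pi\kappa)+O(\epsilon(x))$. This changes sign
where $\tau_sx^{1/p}+\pi\kappa=\pi(n+\frac12)+O(\epsilon)$. So the zero in question is positive,
it is $x_n$, and it has the stated position. \eop

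\begin{prop}\label{masses}
Suppose that $\nu\ne0$ or $\eta>0$. As $x\to+\infty$,
\[K(x)=\frac{2\tau_s}{p\,G^2}\;x^{1/p-2\de}\,e^{2\tau_cx^{1/p}}\big(1+O(x^{-\eta/p})\big),\]
with an extra factor $\log x$ in the remainder if $\nu=0$. Consequently, for every N-extremal
measure $\psi$,
\[\psi(\{x_n\})\sim\frac{p\,G^2}{2\tau_s}\Big(\frac{\pi n}{\tau_s}\Big)^{a+b-1}
\exp\Big[-2\pi\Big(n+\de\pm\frac{|\nu|}2\Big)\cot\frac\pi p\Big],\]
with the upper sign for $\psi_F$ and the lower sign otherwise.
\end{prop}

\pf Write $\cB_\pm=\cB(\rho^pe^{\pm i\pi})$ and $\cD_\pm=\cD(\rho^pe^{\pm i\pi})$. By
Proposition \ref{main} and its complex conjugate, \eqref{axisf} remains valid for complex
$\rho$ with $|{\rm Im}\,\rho|\le1$. By Cauchy's estimate we may differentiate it in $\rho$. The
logarithmic derivatives of $\cB_\pm$ and $\cD_\pm$ are $\tau e^{\pm i\pi/p}+O(1/\rho)$. Hence,
for real $\rho$,
\[\frac{dx}{d\rho}\,K(x)=-4\tau_s\,{\rm Im}\,(\cB_+\cD_-)+O(\rho^{-\eta}|\cB_+\cD_-|).\]
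From \eqref{models} and $\Gamma(\nu)\Gamma(1-\nu)\sin\pi\nu=\pi$ we get
\[{\rm Im}\,(\cB_+\cD_-)=-\frac{x^{1-2\de}e^{2\tau_c\rho}}{2G^2},\]
and the same value results for $\nu=0$. This proves the first formula. The second follows from
it by Proposition \ref{points}, since $\tau_c/\tau_s=\cot(\pi/p)$ and $2p\de=a+b$. \eop

\noindent{\bf Remarks.}
\begin{enumerate}
\item The two processes of \cite{GLRV} have, for $n\ge1$ and $c>0$, the rates
\[\begin{aligned}
(P1)\quad&\la_n=(3n+3c+1)^2(3n+3c+2),&\quad\mu_n&=(3n+3c-1)(3n+3c)^2,\\
(P2)\quad&\la_n=(3n+3c+1)(3n+3c+2)^2,&\mu_n&=(3n+3c)^2(3n+3c+1).
\end{aligned}\]
After division by $27$ they satisfy \eqref{H}, with $(\de,\nu)=(c+\frac16,\frac23)$ and
$(c+\frac13,\frac13)$ respectively. Put $\theta_0=\int_0^1(1-u^3)^{-2/3}du$. For the original
rates, Proposition \ref{points} gives
\[x_n=\Big[\frac{2\pi}{\sqrt3\,\theta_0}\,\big(n+c+n_0+O(1/n)\big)\Big]^3 .\]
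Here $n_0=\frac12$ for $\psi_F$. For all other N-extremal measures, $n_0=-\frac16$ for $P1$ and
$n_0=\frac16$ for $P2$. This answers the question that ends \cite{GLRV}: the coefficient of
$n^3$ does not depend on $c$, which first appears in the coefficient of $n^2$. The leading term
is already implicit in \cite{BS,Bo}; the second term is what requires the present analysis.

\item The constants can be tested on these examples. For $P1$, Proposition \ref{main} and
Gauss's multiplication formula give
\[D(-r)\sim-\frac{\Gamma(3c+1)\,\Gamma(c+1)}{\Gamma(c+1/3)\,\Gamma(2/3)}\;
r^{2/3-c}\,e^{\theta_0r^{1/3}} .\]
Laplace's method, applied to the integral representation of $D$ in \cite{GLRV}, gives the same
expression.

\item By Proposition \ref{masses}, the ratio of consecutive masses tends to
$e^{-2\pi\cot(\pi/p)}$. For polynomial rates this limit depends on the degree alone.

\item For polynomial rates one may ask for a complete asymptotic expansion, which we have not
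obtained. The two scales $\rho$ and $N$ suggest that it involves powers of both $z^{-1/p}$ and
$z^{-1/(p-2)}$, possibly with logarithms.
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{Ak} N. I. Akhiezer, {\sl The classical moment problem}, Oliver and Boyd, Edinburgh
(1965).
\bibitem{BP} C. Berg and H. L. Pedersen, ``On the order and type of the entire functions
associated with an indeterminate Hamburger moment problem'', {\sl Ark. Mat.} {\bf 32} (1994)
1--11.
\bibitem{BS} C. Berg and R. Szwarc, ``Symmetric moment problems and a conjecture of Valent'',
{\sl Sb. Math.} {\bf 208} (2017) 335--359.
\bibitem{BV} C. Berg and G. Valent, ``The Nevanlinna parametrization for some indeterminate
Stieltjes moment problems associated with birth and death processes'', {\sl Methods Appl.
Anal.} {\bf 1} (1994) 169--209.
\bibitem{Bo} I. Bochkov, ``Polynomial birth--death processes and the second conjecture of
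Valent'', {\sl C. R. Math.} {\bf 357} (2019) 247--251.
\bibitem{CL} L. Cao and Y. Li, ``Linear difference equations with a transition point at the
origin'', arXiv:1303.4846.
\bibitem{DIW} D. Dai, M. E. H. Ismail and X.-S. Wang, ``Plancherel--Rotach asymptotic expansion
for some polynomials from indeterminate moment problems'', arXiv:1302.6196.
\bibitem{FK} A. Fedotov and F. Klopp, ``The complex WKB method for difference equations and
Airy functions'', arXiv:1810.04918.
\bibitem{FBL} F. Fischer, D. Burgarth and D. Lonigro, ``Essentially singular limits of Jacobi
operators and applications to higher-order squeezing'', arXiv:2605.21355.
\bibitem{Ge} J. S. Geronimo, ``WKB and turning point theory for second order difference
equations: external fields and strong asymptotics for orthogonal polynomials'',
arXiv:0905.1684.
\bibitem{GLRV} J. Gilewicz, E. Leopold, A. Ruffing and G. Valent, ``Some cubic birth and death
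processes and their related orthogonal polynomials'', arXiv:math-ph/0511089.
\bibitem{Ol} F. W. J. Olver, {\sl Asymptotics and special functions}, Academic Press, New York
(1974).
\bibitem{Pr} R. Pruckner, ``Density of the spectrum of Jacobi matrices with power
asymptotics'', arXiv:1704.06789.
\bibitem{Ro} R. Romanov, ``Order problem for canonical systems and a conjecture of Valent'',
{\sl Trans. Amer. Math. Soc.} {\bf 369} (2017) 1061--1078.
\bibitem{Va} G. Valent, ``Indeterminate moment problems and a conjecture on the growth of the
entire functions in the Nevanlinna parametrization'', in {\sl Applications and computation of
orthogonal polynomials} (Oberwolfach, 1998), Birkh\"auser, Basel (1999) 227--237.
\bibitem{WW} Z. Wang and R. Wong, ``Asymptotic expansions for second-order linear difference
equations with a turning point'', {\sl Numer. Math.} {\bf 94} (2003) 147--194.
\end{thebibliography}
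\end{document}
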